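\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cC}{{\cal C}}
\newcommand{\stmt}[1]{\bigskip\noindent{\em #1}\par\nopagebreak\smallskip}

\title{\bf The Lightest St\"uckelberg Photons in the Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reece has argued that a photon with coupling $e$ and St\"uckelberg mass $m$ forces local quantum field theory to fail at a scale $\Lambda\lesssim\min((m\Mpl/e)^{1/2},e^{1/3}\Mpl)$. For the best choice of $e$, this allows $\Lambda\sim m^{1/5}\Mpl^{4/5}$. We strengthen the bound to $\Lambda\lesssim m^{1/3}\Mpl^{2/3}$ for every $e$. The additional input, a form of the Emergent String Conjecture, is that charged towers below the cutoff are Kaluza-Klein towers of a local theory on a flat circle. The main step is topological: a fundamental axion eaten by a Kaluza-Klein photon has a string that wraps the circle. We exhibit M-theory flux compactifications that saturate the combined bound throughout the range $m/\Mpl\lesssim e\lesssim1$, so its exponents are optimal. For $r$ massive photons with arbitrary mixing, we show that the geometric mean of the masses is at least of order $\Lambda^3/(r\Mpl^2)$. For a single massive photon, the largest cutoff compatible with a Standard Model photon mass below the Fast Radio Burst limit drops from $10^{10}$~GeV to about $50$~TeV, whatever the unit of charge. The smallest allowed mass for dark photon dark matter from inflationary fluctuations rises from $0.3$~eV to about $1$~MeV.
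\end{abstract}

\section{Introduction}

\subsection{The case for a lighter photon at weak coupling}

How light can a massive photon be? Effective field theory sets no limit. Reece \cite{Reece} proposed that quantum gravity does, provided that the mass is of St\"uckelberg type, meaning that the symmetry is not restored anywhere at finite distance in field space.

The argument writes the mass as $m=ef$, where $e$ is the gauge coupling and $f$ is the decay constant of the eaten axion, and bounds the two factors separately. Let $\Lambda$ be the quantum gravity cutoff, above which no local field theory in any number of dimensions applies. The Weak Gravity Conjecture (WGC) \cite{AMNV,HS} requires an axion string of tension $T\lesssim f\Mpl$. The core of this string lies outside field theory, so $T\gtrsim\Lambda^2$. The Sublattice WGC requires a charged tower with spacing at most $e\Mpl$, and the species bound limits how many of its states fit below $\Lambda$ \cite{sub1,sub2,Dvali,emergence}. The results are
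\be
f\gtrsim\frac{\Lambda^2}{\Mpl},\qquad e\gtrsim\frac{\Lambda^3}{\Mpl^3},\qquad\text{and hence}\qquad \Lambda\lesssim m^{1/5}\Mpl^{4/5}. \label{eq:old}
\ee
These have remained the standard general bounds \cite{review,MMO}. The link between axions and the cutoff has also been tested in string compactifications; see \cite{RRT} for a recent study.

At first sight there is no room for improvement. The first inequality is saturated by the universal axion of a weakly coupled string, and the second by the Kaluza-Klein (KK) photon of a five-dimensional theory. One would immediately do better by replacing the second with $\Lambda\lesssim e\Mpl$. The scale $e\Mpl$ is used as a cutoff in \cite{CG}, and there is an argument that it bounds a string scale when the photon has a $\theta F\wedge F$ coupling to a fundamental axion \cite{axionstrings}. For a KK photon, however, $e\Mpl$ is only the compactification scale, and local physics continues far above it. A KK photon that eats an axion of minimal decay constant therefore seems to realize the lightest mass allowed by \eqref{eq:old}.

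\subsection{The case against it}

Our main point is that such a pairing cannot occur. Consider a periodic scalar $\varphi$ in five dimensions that winds around a circle of radius $R$,
\be
\varphi(x,y)=y/R+\theta(x).
\ee
Translations of $y$ shift $\theta$, so the KK photon eats $\theta$. This is a familiar way to generate a mass \cite{SS}; see \cite{BJK} for a recent application. Now go around a string of $\theta$. The field $\varphi$ winds at {\em every} value of $y$, so the string is really a membrane wrapped on the circle, with $T\gtrsim R\Lambda^3$. Since $e\sim1/(R\Mpl)$ and $f\gtrsim T/\Mpl$, the radius cancels in the product $ef$. Any reduction in $e$ is paid for by an increase in the least allowed $f$.

We will show that this is independent of how the axion arises. If its string failed to wrap the circle, the mass would be of Higgs type. For a single massive photon the outcome is
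\be
\boxed{\ \Lambda\lesssim\min\left((m\Mpl/e)^{1/2},\ (m\Mpl^2)^{1/3}\right).\ } \label{eq:main}
\ee
The second entry is new. It implies the old bound $\Lambda\lesssim e^{1/3}\Mpl$ whenever $f\lesssim\Mpl$, and it is parametrically stronger than both old bounds when $m/\Mpl\ll e\ll(m/\Mpl)^{1/3}$. We will also show that \eqref{eq:main} is attained for all $m/\Mpl\lesssim e\lesssim1$.

The extension to several massive photons was left open in \cite{Reece}. Craig and Garc\'ia Garc\'ia \cite{CG} then showed that a clockwork mass matrix can make one eigenvalue exponentially small. We find that the geometric mean of the eigenvalues cannot be suppressed in this way.

The scaling $m\sim\Lambda^3/\Mpl^2$ is known in examples. It is the mass that an anomalous heterotic U(1) receives from the universal axion \cite{DSW}, and other light St\"uckelberg photons in string theory are studied in \cite{GJRR}. An inequality of the same form, with the AdS curvature scale in place of $m$, has been obtained from domain wall tensions in \cite{CPV}. Our contribution is to derive it as a bound on photon masses that holds even when $e\Mpl\ll\Lambda$.

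\subsection{Outline}

In \S\ref{sec:axion} we state our assumptions and show that the string wraps the circle. In \S\ref{sec:mass} we derive the mass bounds and give examples that saturate them. Applications follow in \S\ref{sec:pheno}, limitations in \S\ref{sec:comments}, and conclusions in \S\ref{sec:conclusions}. Appendix~\ref{app:top} proves a topological lemma. Appendix~\ref{app:flux} derives the bound with an explicit coefficient, and without Swampland conjectures, for KK photons in a class of flux compactifications.

Like \eqref{eq:old}, our general result is conditional. We derive it from four conjectures and do not prove them. Three are versions of the assumptions of \cite{Reece}, and the fourth is an addition. The symbols $\lesssim$ and $\sim$ ignore order-one factors and logarithms. Nothing we say constrains masses from the Higgs mechanism.

\section{Fundamental axions and extra dimensions}
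\label{sec:axion}

\subsection{Charges and windings}

Consider any number of U(1) gauge fields $A^a$, normalized to have integer charges, and axions $\theta^i$ of period $2\pi$. In mostly plus signature,
\be
{\cal L}=-\frac14(E^{-1})_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}-\frac12S_{ij}\,D_\mu\theta^iD^\mu\theta^j,\qquad D\theta^i=\dd\theta^i-K^i{}_aA^a. \label{eq:lag}
\ee
The matrices $E$ and $S$ are positive definite, and $K$ is an integer matrix of rank $r\geq1$. The squared masses $m_1^2,\dots,m_r^2$ are the nonzero eigenvalues of $EK^TSK$. A particle has an integer charge $q_a$ and a string has an integer winding $w^i$, with norms
\be
|q|^2=E^{ab}q_aq_b,\qquad |w|^2=S_{ij}w^iw^j.
\ee

An integer vector $\xi^a$ generates a circle of gauge transformations, which carries the axions around a loop of winding $K\xi$. We will use two lattices of rank $r$:
\be
\Gamma_K=\{\text{integer }q:\ q\cdot\xi=0\text{ whenever }K\xi=0\},\qquad
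W_K=\{\text{integer }w\text{ in the real image of }K\}.
\ee
They have a nondegenerate pairing
\be
\langle q,w\rangle=q\cdot\xi,\qquad\text{where $\xi$ is any rational solution of }K\xi=w.
\ee

Let the columns of $Q$ and $W$ be bases of $\Gamma_K$ and $W_K$. Then $K=WNQ^T$ for a nonsingular integer $r\times r$ matrix $N$. The integer $n=|\det N|\geq1$ counts the components of the unbroken gauge group. The nonzero eigenvalues of $EK^TSK$ are those of $(Q^TEQ)N^T(W^TSW)N$. Taking the determinant gives
\be
m_1\cdots m_r=n\,V(\Gamma_K)\,V(W_K), \label{eq:det}
\ee
where $V$ is the volume of a unit cell. For $r=1$ this reads $m=nef$, with $e$ and $f$ the norms of the generators of the two lattices. Any number of massless photons and uneaten axions may be present.

\subsection{Conjectures}

We assume the following statements, together with the species bound. As in \cite{Reece}, we apply the WGC to gauge fields even though they have a small mass.

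\stmt{C1. Sublattice WGC for Particles}

There is an order-one integer $j$ such that every nonzero charge $q$ has a tower of particles with charges $kjq$ and masses $\lesssim k|q|\Mpl$, for $k=1,2,\dots$ \cite{sub1,sub2}.

\stmt{C2. WGC for Strings}

For every nonzero $w\in W_K$ there is a string with tension $T\lesssim|w|\Mpl$ whose winding is an order-one positive multiple of $w$. For a single axion this follows from the assumption made in \cite{Reece}. For several axions it is the sublattice form of that assumption.

\stmt{C3. Fundamental Cores}

By a {\em core} we mean a locus where a configuration leaves the field space of the local theory. This field space includes all KK modes, at fixed internal topology. The masses are of St\"uckelberg type if every configuration with a nonzero winding in $W_K$ has a core, the winding being measured in a gauge that is regular across the string. This is the property that distinguishes St\"uckelberg strings from Higgs strings in \cite{Reece}.

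We assume that cores have at least the tension set by the cutoff, and that this cost is local. A string core thus costs $\gtrsim\Lambda^2$, and portions of it separated by more than $\Lambda^{-1}$ in the extra dimensions contribute additively. Likewise, a core filling four-dimensional spacetime has tension $\gtrsim\Lambda^4$. For a $p$-brane this is the usual statement $T_p\gtrsim\Lambda^{p+1}$, which is argued for weakly coupled branes in \cite{BMW}.

\stmt{C4. Light Charged Towers Are Kaluza-Klein Towers}

If the spacing of a tower in C1 is parametrically below $\Lambda$, its states are Fourier modes of a local theory on a circle $y\cong y+2\pi R$ of constant radius, and the charge is the momentum along $y$. Other extra dimensions of any size may be present.

That a weakly coupled tower below the cutoff must be a KK tower is part of the Emergent String Conjecture \cite{LLW}. It is supported by an independent argument in Proposition~4 of \cite{BMW}. The constancy of the radius reflects the fact that the internal space is Ricci-flat at leading order when it decompactifies to Minkowski space, since every Killing vector on a closed Ricci-flat manifold is covariantly constant. We return to other cases in \S\ref{sec:comments}.

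\subsection{The string wraps the circle}
\label{subsec:wrap}

Suppose that some $q\in\Gamma_K$ is momentum along such a circle. Let $\xi_y$ generate translation once around it, so that $q\cdot\xi_y\neq0$. We regard the theory as five-dimensional, keeping all modes on any further dimensions. A generator $\xi_0$ with $q\cdot\xi_0=0$ does not move $y$, so it acts as an internal gauge transformation of this five-dimensional theory. In this subsection we treat the five-dimensional metric as fixed.

As usual in the classification of defects, smooth configurations of the remaining fields are described, up to deformations and gauge transformations, by homotopy classes of maps into a classifying space $\cC$. For scalars, $\cC$ is the target space. A gauge group $G$ contributes $BG$, and a $p$-form gauge field contributes $K(\mathbb Z,p+1)$. Gaugings and modified Bianchi identities determine how these pieces are fibered over each other. We will not need to know what $\cC$ is.

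A vacuum with no core localized in $y$ defines a loop
\be
\gamma:\mathbb R/\mathbb Z\to\cC,\qquad s=y/2\pi R\ \mapsto\ \gamma(s).
\ee
Winding scalars, duality twists, and fluxes with a leg along $y$ are all recorded in $\gamma$.

\stmt{Wrapping Lemma}

Suppose that the masses are of St\"uckelberg type, that $q\in\Gamma_K$ is momentum along $y$, and that the vacuum has no core localized in $y$. Then a string with winding $w\in W_K$ and $\langle q,w\rangle\neq0$ has a point of its core on every slice $y={\rm const}$.

\bigskip
To prove this, take a disc $|z|\leq1$ transverse to the string, with boundary $z=e^{2\pi it}$.

{\em Step 1: $[\gamma]$ has infinite order in $\pi_1(\cC)$.} Suppose instead that $\gamma^\ell$ is contractible for some $\ell\geq1$. Replacing $\ell$ by a multiple, we may take $\ell\xi_y$ to be integral. Consider the boundary data
\be
(t,s)\mapsto\gamma(s+\ell^2t). \label{eq:bdry}
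\ee
These translate the vacuum $\ell^2$ times around the circle as one goes around the string, so they have winding $\ell^2K\xi_y$. Appendix~\ref{app:top} shows that they extend to a map of the whole disc times the circle into $\cC$.

The case $\ell=1$ shows why. If $D(z)$ is a disc in $\cC$ bounded by $\gamma$, the extension is $D(ze^{2\pi is})$. At $z=0$ it does not depend on $y$. The symmetry is restored there, just as it is inside a Higgs string.

The extension may carry magnetic flux of the internal gauge fields. Passing to a regular gauge can then change the winding by $K\xi_0$, with $q\cdot\xi_0=0$. The resulting winding still lies in $W_K$, and it is nonzero because its pairing with $q$ is $\ell^2q\cdot\xi_y$. We have built a string with nonzero winding in $W_K$ and no core. This contradicts the St\"uckelberg property.

{\em Step 2: every slice meets the core.} Restricting the boundary data of a string to the slice $s=s_0$ defines a homomorphism
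\be
\rho:W_K\to\pi_1(\cC,\gamma(s_0)).
\ee
Translation around the circle traces out $\gamma$ on this slice, so $\rho(\ell K\xi_y)=[\gamma]^\ell$. Internal gauge transformations are already divided out in $\cC$, so $\rho(K\xi_0)=1$. Since $\langle q,w\rangle\neq0$, some positive multiple of $w$ can be written
\be
kw=K(\ell\xi_y+\xi_0),\qquad \ell\neq0,\qquad q\cdot\xi_0=0,
\ee
with $\ell$, $\ell\xi_y$ and $\xi_0$ integral. By Step 1, $\rho(w)^k=[\gamma]^\ell\neq1$. Hence $\rho(w)\neq1$, and the boundary data on this slice cannot be filled within $\cC$. As $s_0$ was arbitrary, the lemma follows.

\subsection{A larger decay constant}
\label{subsec:decay}

\stmt{Decay Constant Bound for a Kaluza-Klein Photon}

If $q\in\Gamma_K$ is momentum along a circle of radius $R\gtrsim\Lambda^{-1}$, then every $w\in W_K$ with $\langle q,w\rangle\neq0$ obeys
\be
|w|\,\Mpl\gtrsim R\Lambda^3. \label{eq:fbound}
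\ee

\bigskip
This exceeds the bound on $f$ in \eqref{eq:old} by the factor $R\Lambda$. There are three cases to check.

First, suppose that $|w|\gtrsim\Mpl$. There are at least $\sim R\Lambda$ KK modes below the cutoff, so the species bound gives $\Mpl^2\gtrsim R\Lambda^3$. This implies \eqref{eq:fbound}.

Second, suppose that $|w|\ll\Mpl$ and that the vacuum has no core localized in $y$. The string provided by C2 has $T\ll\Mpl^2$, so its effect on the five-dimensional metric is negligible and the Wrapping Lemma applies. Choose $\sim R\Lambda$ slices separated from one another by more than $\Lambda^{-1}$. Each contains a point of the core, so C3 gives $T\gtrsim(R\Lambda)\Lambda^2$. Together with $T\lesssim|w|\Mpl$, this is \eqref{eq:fbound}.

Third, suppose that the vacuum contains spacetime-filling branes localized in $y$. Write $w=K\xi$ and $\nu=q\cdot\xi/q\cdot\xi_y\neq0$. Traversing the loop $w$ moves each brane a distance $2\pi R\nu$ along $y$ and returns the vacuum to itself. If there are $N_b$ branes, they are permuted, so the denominator of $\nu$ is at most $N_b$ and $|\nu|\geq1/N_b$. Each brane has tension $\gtrsim\Lambda^4$, and their kinetic energy alone gives
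\be
|w|^2\gtrsim N_b\Lambda^4R^2\nu^2\geq\Lambda^4R^2/N_b.
\ee
Each brane carries at least its position as a light field, so the species bound requires $N_b\lesssim\Mpl^2/\Lambda^2$. This again gives \eqref{eq:fbound}.

\section{St\"uckelberg masses and the quantum gravity cutoff}
\label{sec:mass}

\subsection{Bounds on St\"uckelberg masses}

Conjectures C1--C4 have the following consequences.

\stmt{UV Cutoff for One Massive Photon}

If $r=1$, then
\be
\Lambda\lesssim\min\left[\left(\frac{m\Mpl}{ne}\right)^{1/2},\ \left(\frac{m\Mpl^2}{n}\right)^{1/3}\right]. \label{eq:one}
\ee
Since $n\geq1$, this implies \eqref{eq:main}.

\stmt{UV Cutoff for Several Massive Photons}

For any $r$, any kinetic matrices, and any integer matrix $K$,
\be
(m_1\cdots m_r)^{1/r}\gtrsim\frac{n^{1/r}}{h_r}\,\frac{\Lambda^3}{\Mpl^2}. \label{eq:many}
\ee
Here $h_r$ is Hermite's constant, which satisfies $h_1=1$ and $h_r\leq r$. The suppressed coefficient depends only on the coefficients in our assumptions.

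\subsection{Derivation}

We first show that there is an order-one constant $c$ such that
\be
|q|\,|w|\geq\mu\equiv c\,\frac{\Lambda^3}{\Mpl^2}\qquad\text{for all }q\in\Gamma_K,\ w\in W_K\text{ with }\langle q,w\rangle\neq0. \label{eq:pair}
\ee
By C2 and C3, every nonzero $w\in W_K$ has
\be
|w|\Mpl\gtrsim\Lambda^2. \label{eq:basic}
\ee
If $|q|\Mpl\gtrsim\Lambda$, multiplying the two inequalities gives \eqref{eq:pair}. Otherwise the tower of C1 is parametrically lighter than $\Lambda$. By C4, $q$ is then momentum along a circle, and the spacing of the tower gives $1/R\lesssim|q|\Mpl$. Multiplying this by \eqref{eq:fbound} gives \eqref{eq:pair}.

For $r=1$, apply \eqref{eq:basic} and \eqref{eq:pair} to the generators of the two lattices and use $m=nef$. This yields the two entries of \eqref{eq:one}.

For general $r$ we use Minkowski's theorem on successive minima \cite{Cassels}: a Euclidean lattice $L$ of rank $r$ contains linearly independent vectors $v_1,\dots,v_r$ with $\prod_\alpha|v_\alpha|\leq h_r^{r/2}V(L)$. Choose such vectors $q_\alpha$ in $\Gamma_K$ and $w_\beta$ in $W_K$. The matrix $\langle q_\alpha,w_\beta\rangle$ is nonsingular, so at least one term in the expansion of its determinant is nonzero. Thus there is a permutation $\pi$ with $\langle q_\alpha,w_{\pi(\alpha)}\rangle\neq0$ for every $\alpha$. Applying \eqref{eq:pair} to these $r$ pairs and then using \eqref{eq:det},
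\be
\mu^r\leq\prod_{\alpha=1}^r|q_\alpha|\,|w_{\pi(\alpha)}|\leq h_r^r\,V(\Gamma_K)V(W_K)=\frac{h_r^r}{n}\,m_1\cdots m_r.
\ee
This is \eqref{eq:many}. Note that the shortest charge and the shortest winding need not satisfy $|q||w|\geq\mu$, since their pairing may vanish. That is why the permutation is needed.

If $m_1$ is the smallest mass and $m_r$ the largest, it follows that
\be
m_1\geq\frac{\mu}{h_r}\left(\frac{\mu}{h_rm_r}\right)^{r-1}.
\ee
A photon far below $\mu/h_r$ therefore requires other massive photons that make up the deficit in the product. The broken clockwork of \cite{CG} works in this way. There $K$ is triangular with unit diagonal, so $m_1\cdots m_r=(ef)^r$ exactly, even though $m_1$ is exponentially smaller than $ef$.

\subsection{Examples saturating the bound}
\label{subsec:examples}

We now show that \eqref{eq:main} is attained throughout $m/\Mpl\lesssim e\lesssim1$. The gaugings we use are the M-theory lifts of standard type IIA flux gaugings \cite{PS,LM}. We choose a flat internal space so that everything is explicit.

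Let $T^6$ have coordinates $z_i=x_i+iu_i$, $i=1,2,3$, where $x_i$ has period $L_i$ and $u_i$ has period $a$. Let $Y$ be its quotient by the $\mathbb Z_2\times\mathbb Z_2$ generated by
\be
z\mapsto(z_1+L_1/2,\,-z_2,\,-z_3),\qquad z\mapsto(-z_1,\,z_2+L_2/2,\,-z_3+L_3/2).
\ee
Each nontrivial element translates one of the three coordinates, so the action is free. It preserves $\dd z_1\wedge\dd z_2\wedge\dd z_3$ and no nonzero constant vector. Thus $Y$ is a smooth, flat Calabi-Yau manifold without continuous isometries.

Compactify M-theory on $S^1\times Y$, with circle radius $R$. Hold $a$ at a fixed, moderately large multiple of the eleven-dimensional Planck length, and take $R,L_i\gtrsim a$. Then $\Lambda$ is the eleven-dimensional Planck scale. The gravitational coupling and the M2 and M5 tensions scale as $\kappa^{-2}\sim\Lambda^9$, $T_2\sim\Lambda^3$ and $T_5\sim\Lambda^6$, and
\be
\Mpl^2=\frac{2\pi RL_1L_2L_3a^3}{4\kappa^2}\sim\Lambda^6RL_1L_2L_3. \label{eq:Mpl}
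\ee
The four-form flux $G$ is quantized in units of $2\kappa^2T_5$. We set the axion expectation values to zero.

\stmt{The Range $m/\Mpl\lesssim e\lesssim(m/\Mpl)^{1/3}$}

Turn on the flux Poincar\'e dual to the image of the torus spanned by $u_1,u_2,u_3$. This amounts to four units on the covering space:
\be
G=b\,\dd y\wedge\dd x_1\wedge\dd x_2\wedge\dd x_3,\qquad b=\frac{8\kappa^2T_5}{2\pi RL_1L_2L_3}.
\ee
The KK photon eats the axion $C_{x_1x_2x_3}$. Its mass is $m=b$, by \eqref{eq:massmatrix} below. No other photon becomes massive, because the only four-dimensional two-form is $C_{\mu\nu y}$, and its $B\wedge F$ couplings are proportional to $G\wedge\dd y=0$. The axion string is an M5-brane wrapped on the $u$-torus and on the circle, as the Wrapping Lemma requires. From \eqref{eq:Mpl},
\be
m\Mpl^2=2T_5a^3\sim\Lambda^3,\qquad e=\frac{\sqrt2}{R\Mpl}. \label{eq:ex1}
\ee
The first relation holds for all $R$ and $L_i$. At fixed $\Lambda/\Mpl$, we can vary $R\Lambda$ from $1$ to $\Mpl^2/\Lambda^2$ by adjusting the $L_i$. Then $e$ runs from $\Lambda/\Mpl$ down to $(\Lambda/\Mpl)^3$, which is the whole range. The second entry of \eqref{eq:main} is saturated throughout.

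\stmt{The Range $(m/\Mpl)^{1/3}\lesssim e\lesssim1$}

Take $R\sim a$, and instead put a fixed number of flux quanta along $\dd x_2\wedge\dd u_2\wedge\dd x_3\wedge\dd u_3$. The KK photon remains massless. Up to fixed numerical factors, the modes with integer charges are
\be
C_3\supset A\wedge\frac{\dd x_1\wedge\dd u_1}{T_2L_1a}+B\wedge\frac{\dd y}{2\pi RT_2}.
\ee
The Chern-Simons term $C_3\wedge G\wedge G$ couples them through $B\wedge\dd A$ at a fixed nonzero level, and $A$ is the only massive photon. The axion string is an M2-brane on the circle. Inserting the modes into the kinetic term gives
\be
e\sim\frac{T_2L_1a}{\Mpl}\sim\frac{\Lambda^2L_1}{\Mpl},\qquad f\sim\frac{T_2R}{\Mpl}\sim\frac{\Lambda^2}{\Mpl}.
\ee
Hence $\Lambda^2\sim m\Mpl/e$. At fixed $\Lambda/\Mpl$, vary $L_1\Lambda$ from $1$ to $\Mpl/\Lambda$, adjusting $L_2L_3$ according to \eqref{eq:Mpl}. Then $e$ runs from $\Lambda/\Mpl$ to $1$, which is again the whole range.

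\bigskip
In both families the flux generates a potential of order $m^2\Mpl^2$, and we have not stabilized the moduli. The examples establish optimality for the effective actions of string compactifications. They leave open whether fully stabilized vacua obey something stronger.

\section{Phenomenological implications}
\label{sec:pheno}

In this section we take $r=1$ and $\Mpl=2.4\times10^{18}$~GeV. The table shows the largest cutoff allowed for any value of $e$. Every entry is uncertain by an order-one factor.

\begin{center}
\begin{tabular}{llcc}
\hline
$m$ & Benchmark & $m^{1/5}\Mpl^{4/5}$ \cite{Reece} & $m^{1/3}\Mpl^{2/3}$\\
\hline
$10^{-6}$ eV & light dark photon & $5\times10^{11}$ GeV & $2\times10^{7}$ GeV\\
$2\times10^{-14}$ eV & Fast Radio Burst limit \cite{FRB} & $10^{10}$ GeV & $50$ TeV\\
$10^{-18}$ eV & solar wind limit \cite{Ryutov} & $2\times10^{9}$ GeV & $2$ TeV\\
$10^{-20}$ eV & fuzzy dark matter & $8\times10^{8}$ GeV & $0.4$ TeV\\
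\hline
\end{tabular}
\end{center}

\subsection{The Standard Model photon}

With $e\approx0.3$, the bounds of \cite{Reece} already exclude a St\"uckelberg mass for the photon. That paper also identified a loophole. If the electron carries an enormous integer multiple of the true unit of charge, the relevant $e$ is tiny, and the cutoff could be as high as $10^{10}$~GeV.

The new bound does not depend on the unit of charge. We apply it to hypercharge, whose St\"uckelberg mass differs from the photon mass by an order-one mixing angle. The kinematic limit from Fast Radio Bursts then requires quantum gravity to set in by about $50$~TeV. The more model-dependent solar wind limit lowers this to about $2$~TeV, an energy that the LHC already probes. Because the order-one factors are unknown, we do not claim a strict exclusion. The St\"uckelberg version of the loophole survives only if quantum gravity lies close to collider energies.

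\subsection{Dark photons}

If local field theory holds up to $10$~TeV, a St\"uckelberg dark photon must have $m\gtrsim10^{-16}$~eV, however weakly it is coupled. This is four orders of magnitude above the fuzzy dark matter benchmark.

Inflationary fluctuations produce the observed dark matter abundance when \cite{GMR}
\be
m=6~\mu{\rm eV}\left(\frac{10^{14}~{\rm GeV}}{H_I}\right)^4.
\ee
Requiring $H_I\lesssim\Lambda\lesssim(m\Mpl^2)^{1/3}$ gives
\be
m\gtrsim0.8~{\rm MeV},\qquad H_I\lesssim2\times10^{11}~{\rm GeV}.
\ee
The corresponding limit in \cite{Reece} is $0.3$~eV, or $60$~eV if one uses the separate conjecture about a radial mode. The MeV figure could also be reached by demanding $H_I\lesssim e\Mpl$, so that inflation does not excite the charged tower. Our result shows that dropping this demand does not help.

Finally, consider a single large extra dimension with $\Mpl^2\sim R\Lambda^3$, as in the dark dimension scenario \cite{MVV}. The bound becomes $m\gtrsim1/R$, so the photon cannot be parametrically lighter than the KK gravitons. For $\Lambda\sim10^9$~GeV this is $m\gtrsim0.1$~eV, whereas \eqref{eq:old} would allow $m\sim10^{-20}$~eV.

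\section{Further comments and limitations}
\label{sec:comments}

The constant radius in C4 is a real restriction. If the radius varied strongly over the other internal directions, the string could sit where the circle is smallest, and our argument would lose the ratio of the smallest radius to the typical one. We have also not derived the exponent $1/3$ for rotations of a curved space, such as a sphere. If that space has at least two dimensions of size $R$, however, the species bound gives $\Mpl^2\gtrsim R^2\Lambda^4$. Then $e\sim1/(R\Mpl)\gtrsim\Lambda^2/\Mpl^2$, and \eqref{eq:basic} yields $\Lambda\lesssim m^{1/4}\Mpl^{3/4}$. This is still stronger than \eqref{eq:old}.

Conjectures C1 and C2 require the relevant sublattices to be not too coarse. The same is true of \eqref{eq:old}; for the strings this is noted in \cite{MMO}. The property can be lost when heavy gauge fields are integrated out \cite{Saraswat,CG}. Our bounds should therefore be applied to a theory that retains those fields, and $r$ must count them. If some of them receive Higgs masses, C3 fails for the corresponding windings and \eqref{eq:many} need not hold.

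An extra-dimensional origin does not by itself make an axion fundamental in the sense of C3. Its string may be resolved as a soliton of a higher-dimensional gauge theory \cite{PV}. When this happens below $\Lambda$, we count the mass as a Higgs mass.

Lastly, the derivation is not special to four dimensions. In $d$ dimensions, replace $\Mpl$ by $M_d^{(d-2)/2}$ in C1 and C2, and replace the string by a codimension-two vortex whose core costs $\Lambda^{d-2}$. The topology is unchanged, and the bound for one photon becomes
\be
m\gtrsim\frac{\Lambda^{d-1}}{M_d^{d-2}}=\frac{\Lambda}{N_{\rm sp}},\qquad N_{\rm sp}\equiv(M_d/\Lambda)^{d-2}.
\ee
In every dimension, the least St\"uckelberg mass is the cutoff divided by the number of species.

\section{Conclusions}
\label{sec:conclusions}

The gauge coupling of a St\"uckelberg photon and the decay constant of the axion it eats cannot be minimized independently. Under our assumptions, lowering $e$ below $\Lambda/\Mpl$ opens an extra dimension, and the axion string must stretch around it. The mass then stays above $\Lambda^3/\Mpl^2$. This raises the exponent in the coupling-independent cutoff from $1/5$ to $1/3$, and explicit compactifications attain the new value. With several photons, the same scale controls the geometric mean of the masses.

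The most useful next step would be to determine the coefficient in general, as Appendix~\ref{app:flux} does in one class of models. For the Standard Model photon, that coefficient now decides whether a very small unit of charge leaves any room for a St\"uckelberg mass.

\appendix

\section{Filling in the string}
\label{app:top}

Here we prove the statement used in \S\ref{subsec:wrap}.

\stmt{Filling Lemma}

Let $\cC$ be a connected CW complex, and let $\gamma:\mathbb R/\mathbb Z\to\cC$ be a loop such that $\gamma^\ell$ is contractible, with $\ell\geq1$. Then the map $(e^{2\pi it},s)\mapsto\gamma(s+\ell^2t)$ extends continuously to $\{|z|\leq1\}\times\mathbb R/\mathbb Z$.

\bigskip
Lift $\gamma$ to a path $\tilde\gamma:\mathbb R\to\tilde\cC$ in the universal cover. Then $\tilde\gamma(s+1)=\sigma\tilde\gamma(s)$ for a deck transformation $\sigma$ with $\sigma^\ell=1$. In particular, $\tilde\gamma$ defines a map from the circle $\Sigma=\mathbb R/\ell\mathbb Z$. Call a map $D$ from the unit disc to $\tilde\cC$ a $k$-disc if $D(e^{2\pi it})=\tilde\gamma(k\ell t)$. A $1$-disc $D_1$ exists because $\tilde\cC$ is simply connected.

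Given a $k$-disc $D$, define
\be
\Psi(z,s)=D\big(ze^{2\pi is/(k\ell)}\big),\qquad0\leq s\leq1.
\ee
On the boundary of the disc this equals $\tilde\gamma(s+k\ell t)$. To descend to a map into $\cC$ that is periodic in $s$, it must also satisfy $\Psi(z,1)=\sigma\Psi(z,0)$. The two sides of this equation agree for $|z|=1$, so together they form a sphere. By the Hurewicz theorem, we may regard its class $\delta(D)$ as an element of $H_2(\tilde\cC)\cong\pi_2(\tilde\cC)$. If $\delta(D)=0$, the two discs are homotopic with their boundary fixed, and inserting this homotopy near $s=1$ makes $\Psi$ satisfy the condition. It therefore suffices to find an $\ell$-disc with $\delta=0$.

Consider the relative group $H_2(\tilde\cC,\Sigma)$, defined using the mapping cylinder of $\tilde\gamma$. The transformation $\sigma$ acts on this pair, shifting $\Sigma$ by one unit. Since $H_2(\Sigma)=0$, the group $H_2(\tilde\cC)$ is the subgroup of relative classes with zero boundary in $H_1(\Sigma)$. A $k$-disc has a relative class $[D]$, which is unchanged by rotating its argument. With a suitable orientation, therefore,
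\be
\delta(D)=(\sigma-1)[D].
\ee
Because $\sigma$ acts trivially on $H_1(\Sigma)$, the class
\be
\beta=\sum_{i=0}^{\ell-1}\sigma^i[D_1]-\ell[D_1]
\ee
has zero boundary. It thus lies in $H_2(\tilde\cC)$ and is represented by a sphere. Attach this sphere at an interior point of the $\ell$-disc $z\mapsto D_1(z^\ell)$, whose class is $\ell[D_1]$. The result is an $\ell$-disc $D$ with $[D]=\sum_i\sigma^i[D_1]$, so
\be
\delta(D)=(\sigma^\ell-1)[D_1]=0.
\ee
This proves the lemma.

\section{An explicit coefficient for flux compactifications}
\label{app:flux}

For KK photons made massive by flux, the bound can be obtained directly, without C1--C4. Consider gravity coupled to a $p$-form field strength $G$,
\be
S=\frac1{2\kappa^2}\int\sqrt{-g}\,\Big({\cal R}-\frac12|G|^2\Big),\qquad\oint G\in2\kappa^2\tau\,\mathbb Z.
\ee
In M-theory, $\tau$ is the M5-brane tension. In type II string theory at fixed dilaton, it is the tension of the NS5-brane or D-brane that sources $G$ magnetically.

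Let the internal space be a closed, oriented, Ricci-flat product $X=T^k\times Y$ of dimension $d_X$ and volume ${\cal V}$, so that $\Mpl^2={\cal V}/\kappa^2$. Let $G$ be harmonic, and work to leading order in the flux. Write $G=\sum_jG_j$, where $G_j$ has $j$ legs on the torus, and set $G'=G-G_0$. The form $G_0$ is the pullback of the restriction of $G$ to $Y$. It therefore has quantized periods, and so does $G'$.

Let $Z$ be the homology class Poincar\'e dual to $G'/(2\kappa^2\tau)$. Its stable volume $\|Z\|$ is the infimum of the volumes of cycles with real coefficients that represent $Z$. For a calibrated cycle, this is the ordinary volume.

\stmt{Flux Bound}

The photon masses obey
\be
\Big(\sum_\alpha m_\alpha^2\Big)^{1/2}\geq\binom{d_X}{p}^{-1/2}\,\frac{2\tau\|Z\|}{\Mpl^2}. \label{eq:flux}
\ee
If $G'$ is decomposable at each point, the binomial factor may be omitted.

\bigskip
To derive this, let $y^\alpha$ be orthonormal coordinates on the torus, and write $\iota_\alpha$ for contraction with $\partial/\partial y^\alpha$. Introduce the KK photons by replacing $\dd y^\alpha$ with $\dd y^\alpha+{\cal A}^\alpha$ in the metric. In the resulting orthonormal frame, $G$ acquires the component $-{\cal A}^\alpha\wedge\iota_\alpha G$. The forms $\iota_\alpha G$ are harmonic, because the vectors are parallel. They are thus orthogonal to the nonzero modes of the potential and mix only with its axions. In unitary gauge,
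\be
{\cal L}=\frac{\Mpl^2}{2}\Big(-\frac14{\cal F}^\alpha_{\mu\nu}{\cal F}^{\alpha\,\mu\nu}-\frac12{\cal M}^2_{\alpha\beta}{\cal A}^\alpha_\mu{\cal A}^{\beta\,\mu}\Big),\qquad
{\cal M}^2_{\alpha\beta}=\frac1{\cal V}\int_X\iota_\alpha G\wedge\star\,\iota_\beta G. \label{eq:massmatrix}
\ee
For one circle, setting ${\cal A}=RA$ gives the coupling $e$ in \eqref{eq:ex1}. Any other massive photons only increase the trace of the full mass matrix, so
\be
\sum_\alpha m_\alpha^2\geq{\rm tr}\,{\cal M}^2=\frac1{\cal V}\int_X\sum_jj\,|G_j|^2\geq\frac1{\cal V}\int_X|G'|^2. \label{eq:trace}
\ee

By Federer's duality theorem \cite{Federer}, $\|Z\|$ is the supremum of $\int_Z\omega$ over closed forms $\omega$ that take values at most $1$ on all oriented unit planes. Every component of such a form in an orthonormal frame has magnitude at most $1$, so $|\omega|^2\leq\binom{d_X}{p}$. The Cauchy-Schwarz inequality then gives
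\be
2\kappa^2\tau\|Z\|=\sup_\omega\Big|\int_XG'\wedge\omega\Big|\leq\binom{d_X}{p}^{1/2}{\cal V}^{1/2}\Big(\int_X|G'|^2\Big)^{1/2}.
\ee
Combining this with \eqref{eq:trace} proves \eqref{eq:flux}. If $G'$ is decomposable, then $|G'\wedge\omega|\leq|G'|$ pointwise, which removes the binomial factor. Comparisons of this kind between cycle volumes and norms of harmonic forms are standard; they appear as a geometric form of the WGC in \cite{HRW}.

The quantity $\tau\|Z\|$ is the tension per unit charge of the domain wall obtained by wrapping the brane on $Z$. It is $\gtrsim\Lambda^3$ provided that the brane tension and the stable volumes of nontrivial cycles are at least of cutoff size. For a single massive photon, \eqref{eq:flux} then gives $m\gtrsim\Lambda^3/\Mpl^2$. The coefficient in \eqref{eq:flux} is independent of the topology of $Y$, and the example \eqref{eq:ex1} attains equality in the decomposable case.

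\begin{thebibliography}{99}
\small
\bibitem{Reece} M.~Reece, ``Photon Masses in the Landscape and the Swampland,'' JHEP {\bf 07} (2019) 181, arXiv:1808.09966.
\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, ``The String Landscape, Black Holes and Gravity as the Weakest Force,'' arXiv:hep-th/0601001.
\bibitem{HS} A.~Hebecker and P.~Soler, ``The Weak Gravity Conjecture and the Axionic Black Hole Paradox,'' arXiv:1702.06130.
\bibitem{sub1} B.~Heidenreich, M.~Reece and T.~Rudelius, ``Evidence for a Sublattice Weak Gravity Conjecture,'' arXiv:1606.08437.
\bibitem{sub2} M.~Montero, G.~Shiu and P.~Soler, ``The Weak Gravity Conjecture in Three Dimensions,'' arXiv:1606.08438.
\bibitem{Dvali} G.~Dvali, ``Black Holes and Large $N$ Species Solution to the Hierarchy Problem,'' arXiv:0706.2050.
\bibitem{emergence} B.~Heidenreich, M.~Reece and T.~Rudelius, ``The Weak Gravity Conjecture and Emergence from an Ultraviolet Cutoff,'' arXiv:1712.01868.
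\bibitem{review} D.~Harlow, B.~Heidenreich, M.~Reece and T.~Rudelius, ``The Weak Gravity Conjecture: A Review,'' arXiv:2201.08380.
\bibitem{MMO} M.~Montero, J.~B.~Mu\~noz and G.~Obied, ``Swampland Bounds on Dark Sectors,'' arXiv:2207.09448.
\bibitem{RRT} M.~Reece, T.~Rudelius and C.~Tudball, ``Quantum Gravity Cutoff from Axions: A Type IIB Landscape Study,'' arXiv:2606.21650.
\bibitem{CG} N.~Craig and I.~Garc\'ia Garc\'ia, ``Rescuing Massive Photons from the Swampland,'' arXiv:1810.05647.
\bibitem{axionstrings} B.~Heidenreich, M.~Reece and T.~Rudelius, ``The Weak Gravity Conjecture and Axion Strings,'' arXiv:2108.11383.
\bibitem{SS} J.~Scherk and J.~H.~Schwarz, ``How to Get Masses from Extra Dimensions,'' Nucl.\ Phys.\ B {\bf 153} (1979) 61.
\bibitem{BJK} F.~Biswas, Y.~Juberi and A.~R.~Kamal, ``Quality Time in Extra Dimensions: Axion Quality and Radion Cosmology,'' arXiv:2611.12765.
\bibitem{DSW} M.~Dine, N.~Seiberg and E.~Witten, ``Fayet-Iliopoulos Terms in String Theory,'' Nucl.\ Phys.\ B {\bf 289} (1987) 589.
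\bibitem{GJRR} M.~Goodsell, J.~Jaeckel, J.~Redondo and A.~Ringwald, ``Naturally Light Hidden Photons in LARGE Volume String Compactifications,'' arXiv:0909.0515.
\bibitem{CPV} N.~Cribiori, A.~Paraskevopoulou and T.~Van Riet, ``A Domain Wall Bound on Anti-de Sitter Vacua,'' arXiv:2603.08779.
\bibitem{BMW} A.~Bedroya, R.~K.~Mishra and M.~Wiesner, ``Density of States, Black Holes and the Emergent String Conjecture,'' arXiv:2405.00083.
\bibitem{LLW} S.-J.~Lee, W.~Lerche and T.~Weigand, ``Emergent Strings from Infinite Distance Limits,'' arXiv:1910.01135.
\bibitem{Cassels} J.~W.~S.~Cassels, {\em An Introduction to the Geometry of Numbers}, Springer (1959), Chapter VIII.
\bibitem{PS} J.~Polchinski and A.~Strominger, ``New Vacua for Type II String Theory,'' arXiv:hep-th/9510227.
\bibitem{LM} J.~Louis and A.~Micu, ``Type II Theories Compactified on Calabi-Yau Threefolds in the Presence of Background Fluxes,'' arXiv:hep-th/0202168.
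\bibitem{FRB} L.~Bonetti et al., ``FRB 121102 Casts New Light on the Photon Mass,'' arXiv:1701.03097.
\bibitem{Ryutov} D.~D.~Ryutov, ``Using Plasma Physics to Weigh the Photon,'' Plasma Phys.\ Control.\ Fusion {\bf 49} (2007) B429.
\bibitem{GMR} P.~W.~Graham, J.~Mardon and S.~Rajendran, ``Vector Dark Matter from Inflationary Fluctuations,'' arXiv:1504.02102.
\bibitem{MVV} M.~Montero, C.~Vafa and I.~Valenzuela, ``The Dark Dimension and the Swampland,'' arXiv:2205.12293.
\bibitem{Saraswat} P.~Saraswat, ``The Weak Gravity Conjecture and Effective Field Theory,'' arXiv:1608.06951.
\bibitem{PV} R.~Petrossian-Byrne and G.~Villadoro, ``Axiverse Strings Resolved,'' arXiv:2606.15957.
\bibitem{Federer} H.~Federer, ``Real Flat Chains, Cochains and Variational Problems,'' Indiana Univ.\ Math.\ J.\ {\bf 24} (1974) 351.
\bibitem{HRW} A.~Hebecker, F.~Rompineve and A.~Westphal, ``Axion Monodromy and the Weak Gravity Conjecture,'' arXiv:1512.03768.
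\end{thebibliography}

\end{document}
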